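# Axial confinement beyond the levitation limit in an RF-dressed hybrid trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hybrid trap combines one optical dipole beam with a magnetic quadrupole field that levitates the atoms. Mishra *et al.* raised its axial restoring force from $mg/2$ to $2mg$. We prove that $2mg$ is the maximum for round coils, and that a static linear field can exceed it only by also tightening the transverse confinement, which narrows the exit for evaporating atoms. We then remove both limits. A uniform off-resonant RF field along the beam raises the force to $2mg/J_0(\xi)$, where $\xi$ is the modulation index, at unchanged trap depth and transverse potential. In the linear Zeeman regime the gain is unbounded, and we prove an error bound at finite RF frequency. In standard kinetic models the trap reaches Bose-Einstein condensation from proportionally smaller samples and permits runaway evaporation. For $^{87}$Rb in $F=2$, $m_F=2$, a field of 8.4 G at 3 MHz gives an axial force of $8mg$. All results are theoretical.

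## 1 Introduction

A quadrupole magnetic trap (QMT) together with a single-beam optical dipole trap (ODT) is a simple route to Bose-Einstein condensation (BEC) [1,2]. The beam holds the atoms radially, while the magnetic field holds them axially and supports them against gravity. These two magnetic tasks conflict. Hot atoms must be able to fall out, so the gradient cannot exceed its levitation value, and the weight of the atom then fixes the axial force.

With a vertical coil axis this force is $mg/2$ [1]. Mishra, Flores, Vassen and Knoop [3] placed the coil axis along the beam, obtained $2mg$, and condensed $^{87}$Rb starting from $2\times10^6$ atoms. We know of no levitated quadrupole hybrid trap with a larger force. The restriction is severe for light atoms [4], and recent experiments still take their axial confinement from the gradient left over at levitation [5].

Other traps obtain tight confinement or runaway cooling from tilted crossed beams [6], misaligned beams [7] or dynamically shaped potentials [8]. Resonant RF dressing gives tight confinement to a closed shell, on which gravity can be compensated [9].

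Here we keep the single beam, the single well and the open exit of the hybrid trap, and make its axial force a free parameter. We first find the exact limit that Maxwell's equations impose on static linear fields, and then pass it by off-resonant dressing. The Bessel-function change of the Landé factor that we use is due to Haroche *et al.* [10], and it has been used to reduce gradient forces on a condensate [11]. Effective fields with nonzero divergence have been proposed for synthetic monopoles [12]. Our contributions are the static limit, the trap that passes it, and the consequences for cooling.

Section 2 gives the potential, density and exit rate of a general levitated trap. Section 3 treats the static and dressed fields. Section 4 covers compression, evaporation, spin purity and practical parameters, and Sect. 5 concludes. The longer proofs are in the appendices.

## 2 Hybrid trap

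Consider an atom of mass $m$ and spin $F$ in the stretched low-field-seeking state, with magnetic moment $\mu$. The beam runs along $y$, with waist $w_0$ and depth $U_0$. The field zero lies a height $z_0$ above it.

As in the density calculation of Ref. [3], we take the field to be linear in position, the Zeeman effect to be linear and the spin to follow adiabatically, and we neglect diffraction over the cloud. Including gravity, the potentials of interest are

$$
U=mg\left[\sqrt{\kappa_x^2x^2+\kappa_y^2y^2+(z_0-z)^2}-(z_0-z)\right]+U_0\left[1-e^{-2(x^2+z^2)/w_0^2}\right].\tag{1}
$$

The trap of Ref. [1] has $(\kappa_x,\kappa_y)=(\tfrac12,\tfrac12)$. That of Ref. [3], perfectly aligned, has $(1,2)$.

Both brackets are nonnegative, and they vanish together only at the origin. At infinity the lower limit of $U$ is $U_0$, and $U<U_0$ along the negative $z$-axis. The depth is therefore $U_0$ for every $\kappa_x,\kappa_y>0$. The asymptotic axial force is $\kappa_ymg$, and the axial frequency is

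$$
\omega_y=\kappa_y\sqrt{g/z_0}.\tag{2}
$$

Let $\eta=U_0/k_BT\gg1$, $\ell=k_BT/mg$ and $\chi=z_0/\ell$. When the beam dominates the radial confinement, the radial Boltzmann integral is $\pi w_0^2/2\eta$. The axial one is $2\ell/[\kappa_yW(\chi)]$, where $W$ is the function called $F(x)$ in Ref. [3] (Appendix A). The peak density of $N$ atoms is then

$$
n_0=N\,\frac{\kappa_y\,\eta\,W(\chi)}{\pi w_0^2\,\ell}.\tag{3}
$$

Atoms leave downwards through a magnetic channel. Take a horizontal exit plane a distance $h$ below the field zero, outside the beam. The one-way thermal flux density is $n\bar v/4$, with $\bar v=\sqrt{8k_BT/\pi m}$, and

$$
\int e^{-U/k_BT}dx\,dy=\frac{2\pi e^{-\eta}}{\kappa_x\kappa_y}\int_h^\infty u\,e^{-(u-h)/\ell}du=\frac{2\pi\ell(\ell+h)}{\kappa_x\kappa_y}\,e^{-\eta}.
$$

The evaporation rate per atom through the channel is thus at most

$$
\Gamma_{\rm exit}=\frac{\eta\,\bar v\,(\ell+h)\,W(\chi)}{2\kappa_x w_0^2}\,e^{-\eta}.\tag{4}
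$$

If the magnetic confinement along $x$ is not negligible, Eqs. (3) and (4) both gain a factor $(1+\kappa_x^2g/z_0\omega_r^2)^{1/2}$ in the harmonic approximation. Here $\omega_r^2=4U_0/mw_0^2$.

This ceiling is relevant in practice. At the BEC threshold of Ref. [3], with $h=130\ \mu$m, Eq. (4) gives about $1\times10^3e^{-\eta}\,$s$^{-1}$. The usual collision-limited estimate $n_0\sigma\bar v(\eta-4)e^{-\eta}$ [13], with elastic cross section $\sigma$, gives about $4\times10^3e^{-\eta}\,$s$^{-1}$. One therefore wants to raise $\kappa_y$ without raising $\kappa_x$.

## 3 Proposed setup

### 3.1 The limit for static fields

Let $\mathbf B=\mathbf B_0+G\mathbf r$ be any static linear field, with $\mathbf B_0\ne0$, that cancels gravity at the trap center. Put $z_0=\mu|\mathbf B_0|/mg$. Write the magnetic trap frequency along a unit vector $\mathbf e$ as $\kappa(\mathbf e)\sqrt{g/z_0}$. In Appendix B we prove that, for every coil orientation, bias field and beam direction $\mathbf e$,

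$$
\kappa(\mathbf e)\le2\quad\text{if }G\text{ is axially symmetric},\tag{5}
$$

$$
\kappa(\mathbf e)\le1+\max_{\mathbf e'\perp\mathbf e}\kappa(\mathbf e')\quad\text{for every }G.\tag{6}
$$

By Eq. (5), the geometry of Ref. [3] is optimal for round coils. For the potential (1), Eq. (6) reads $\kappa_y\le1+\kappa_x$. Sackett [14] derived a related constraint, which limits how weak a supporting trap can be.

The bound (6) is attained by

$$
\mathbf B=B'\big(\kappa_xx,\;-(1+\kappa_x)y,\;z-z_0\big)\tag{7}
$$

at $B'=B'_{\rm lev}=mg/\mu$. One rectangular anti-Helmholtz pair produces this field. With half-sides $l_x,l_z$ and half-separation $l_y$, Appendix B gives

$$
\kappa_x=\frac{r_z^4\,(2L^2+r_x^2)}{r_x^4\,(2L^2+r_z^2)},\qquad r_{x,z}^2=l_{x,z}^2+l_y^2,\quad L^2=l_x^2+l_y^2+l_z^2.\tag{8}
$$

This tends to $0$ as $l_x\to\infty$ and to $\infty$ as $l_z\to\infty$, so every positive $\kappa_x$ is available.

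### 3.2 The dressed trap

Add a uniform field $B_{\rm rf}\cos(\Omega t)\,\hat{\mathbf y}$ to Eq. (7). Define

$$
\gamma=\mu/F\hbar,\qquad \xi=\gamma B_{\rm rf}/\Omega,\qquad J=J_0(\xi),
$$

with $\xi$ below the first zero $2.405$ of $J_0$, so that $0<J\le1$.

The spin rotation $\exp(-i\xi\sin(\Omega t)F_y)$ removes the RF term exactly. It does not depend on position, so it leaves the kinetic energy unchanged. In the new frame $B_y$ is unaffected, while the transverse field is turned about $y$ through the angle $\xi\sin\Omega t$. The cosine of this angle averages to $J$ and its sine to zero. The averaged field is

$$
\mathbf B_{\rm eff}=(JB_x,\;B_y,\;JB_z).
$$

Levitation now requires $B'=B'_{\rm lev}/J$, and the whole of this larger gradient acts along the beam.

**Main result.** *With $B'=B'_{\rm lev}/J$, the potential of the stretched Floquet state converges to Eq. (1) as $\Omega\to\infty$ at fixed $\xi$, uniformly on bounded regions, with*

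$$
\kappa_y=\frac{1+\kappa_x}{J_0(\xi)}.\tag{9}
$$

*At finite $\Omega$, put $\beta=\pi\gamma\sqrt{B_x^2+B_z^2}/2\Omega$ and $V_\infty=\mu|\mathbf B_{\rm eff}|$. Wherever $\beta\le\frac12$ and $V_\infty\le0.38F\hbar\Omega$, the exact Zeeman quasienergy $V$ obeys*

$$
|V-V_\infty|\le\left(2.6+\frac{0.3}{J}\right)\beta^2\,V_\infty.\tag{10}
$$

Appendix C proves Eq. (10), from which the convergence follows. One coil pair and one RF field thus reach every pair $(\kappa_x,\kappa_y)$ with $\kappa_x>0$ and $\kappa_y>1+\kappa_x$. This is exactly the region that Eq. (6) forbids to static fields. The round coils of Ref. [3] give the axial force $2mg/J$.

## 4 Results

Sections 4.1–4.3 use the limiting potential (1). Section 4.4 gives the corrections for realistic fields.

### 4.1 Compression of the hybrid trap

Write $\lambda=1/J$. Since Eq. (1) contains $y$ only through $\kappa_yy$,

$$
U_\lambda(x,y,z)=U_1(x,\lambda y,z).\tag{11}
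$$

This holds for the full Gaussian beam, without a harmonic expansion. At equal $N$ and $T$, a classical cloud has $\lambda$ times the peak density and collision rate. The depth, the Larmor frequency at the trap bottom and the exit rate per atom are unchanged. The semiclassical density of states is divided by $\lambda$, and so is the atom number needed for BEC at a given temperature.

The dressed trap can be loaded from the ordinary one. Raising $\xi$ slowly from zero while keeping $B'=B'_{\rm lev}/J_0(\xi)$ leaves the trap center and depth fixed throughout. Reversing the ramp restores the ordinary trap.

| Configuration | $\kappa_x$ | $\kappa_y$ | $\omega_y/2\pi$ (Hz) | $n_0$ | $\Gamma_{\rm exit}$ |
|---|---|---|---|---|---|
| Round coils, vertical axis [1] | 1/2 | 1/2 | 32 | 1/4 | 2 |
| Round coils along the beam [3] | 1 | 2 | 129 | 1 | 1 |
| Static field attaining Eq. (6) | 7 | 8 | 515 | 4 | 1/7 |
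| Round coils, $J=1/4$ | 1 | 8 | 515 | 4 | 1 |
| Coils with $l_x=2l_z=2l_y$, $J=1/4$ | 0.19 | 4.8 | 307 | 2.4 | 5.1 |

**Table 1.** Values from Eqs. (2)–(4) at $z_0=60\ \mu$m. The last two columns are relative to Ref. [3]. The omitted correction factor given below Eq. (4) is at most 1.11 at that experiment's full beam power. The last row improves both the confinement and the exit rate.

### 4.2 Evaporative cooling in the dressed trap

**Smaller samples.** Down to the onset of BEC, the ergodic Boltzmann equation [13,15] for the occupation $f(E,t)$ is

$$
\rho\left(\partial_tf+\langle\partial_tU\rangle_E\,\partial_Ef\right)=C[f]-(\Phi+\Lambda)f.\tag{12}
$$

Here $\rho(E)$ is the density of states above the exit plane, and $\Phi(E)$ is the outward flux of states through that plane. The loss coefficient $\Lambda(E)$ is the density of states weighted by $1/\tau+K_3n(\mathbf r)^2$, which describes background and three-body losses. The collision term is

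$$
C[f]=\frac{m\sigma}{\pi^2\hbar^3}\int dE_2\,dE_3\,dE_4\,\delta(E+E_2-E_3-E_4)\,\rho(E_{\min})\left[f_3f_4(1+f)(1+f_2)-ff_2(1+f_3)(1+f_4)\right],
$$

where $E_{\min}$ is the smallest of the four energies.

For given $f$, the density $n(\mathbf r)$ depends on position only through $U$. Substituting $y'=\lambda y$ then shows that $\rho$, $\rho\langle\partial_tU\rangle_E$, $C$, $\Phi$ and $\Lambda$ each carry exactly one factor $1/\lambda$. For constant $\lambda$ this factor cancels from Eq. (12).

*Every cooling run in the ordinary trap is therefore reproduced in the dressed trap with $\lambda$ times fewer atoms. The duration, temperature, phase-space density and surviving fraction are the same.*

This includes Bose statistics, three-body loss and the finite exit rate. Applied to the run of Ref. [3] with $\lambda=4$, it predicts that $5\times10^5$ atoms at 14 µK reach BEC with $1\times10^5$ atoms in the same 3 s. In the ordinary trap such a cloud would start with a quarter of the collision rate.

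**Runaway cooling.** Now start from the same cloud at $\kappa_y=2$ and let $\kappa_y$ vary. We use the usual quasi-equilibrium model [16], with density (3), no inelastic loss, and fixed $\eta$, $w_0$ and $z_0$. Atoms evaporate according to $\dot N=-c\,\Gamma N$, where $\Gamma=n_0\sigma\bar v$ and $c$ is constant. Each removes an energy $\eta'k_BT$, with $\eta'>9/2$ constant.

Put $\epsilon=-d\ln W/d\ln\chi$, which lies between $0$ and $\frac12$. The energy per atom is $(\frac72-\epsilon)k_BT$. With $D$ the peak phase-space density, the chemical potential is $k_BT\ln D$ and the entropy is $S=Nk_B(\frac92-\epsilon-\ln D)$.

Slow changes of the trap do reversible work, so the first law gives $dS=k_B(\eta'-\ln D)\,dN$. In terms of $R=N(0)/N$,

$$
d(\ln D+\epsilon)=\left(\eta'-\tfrac92+\epsilon\right)d\ln R.\tag{13}
$$

The schedule $\kappa_y(t)$ enters only through the bounded quantity $\epsilon$. In the harmonic regime $\epsilon=\frac12$, and $D\propto R^{\eta'-4}$ for every schedule.

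The schedule does determine the time. Equation (3) gives

$$
\Gamma\propto N\kappa_y\,\nu(\chi),\qquad \nu(\chi)=\sqrt{\pi\chi/2}\;W(\chi),
$$

where $\nu$ increases to 1 (Appendix A). Let $\Gamma_0$ and $\nu_0$ be the initial values. For static round coils, Eq. (5) implies $\dot R=c\,\Gamma R\le c\,\Gamma_0/\nu_0$. Hence

$$
t_{\rm static}\ge\frac{\nu_0\,(R-1)}{c\,\Gamma_0}.\tag{14}
$$

In the dressed trap choose $\kappa_y=2R^p$, with $1\le p<\eta'-\frac72$. Inserting $D\propto N\kappa_yWT^{-5/2}$ into Eq. (13) gives

$$
(c_V-1)\,d\ln T=-\left(\eta'-\tfrac72+\epsilon-p\right)d\ln R.
$$

Here $c_V=\frac72-\epsilon-d\epsilon/d\ln T$ is the heat capacity per atom in units of $k_B$. It is at least $\frac52$, because the axial potential contributes a variance. So $T$ falls, $\nu$ rises, and $\Gamma\ge\Gamma_0R^{p-1}$. Integrating $\dot R\ge c\,\Gamma_0R^p$ yields

$$
t_{\rm dressed}\le\frac{\ln R}{c\,\Gamma_0}\quad(p=1),\qquad\quad t_{\rm dressed}<\frac{1}{(p-1)\,c\,\Gamma_0}\quad(p>1).\tag{15}
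$$

A cooling time that grows linearly with $R$ becomes logarithmic or bounded. For example, take the harmonic regime with $p=1$ and $R=4$, so that the ramp ends at $J=1/4$. The same $N$ and $D$ are then reached $3/\ln4\approx2.2$ times sooner.

Equation (15) applies only while $c\,\Gamma\ll\Gamma_{\rm exit}$ and three-body loss is small. It therefore concerns samples limited by their collision rate. Dense samples, for which further compression adds loss [8], need not benefit.

### 4.3 Spin purity

The rotation of Sect. 3.2 is the same for all atoms and commutes with rotationally invariant contact interactions. Two colliding atoms in the local stretched state still have total spin $2F$. In the linear Zeeman regime, dressing therefore changes neither their scattering length nor the absence of spin exchange.

Motion near the field zero can flip the spin. We use the standard approximation in which $\boldsymbol\omega=\gamma\mathbf B_{\rm eff}$ varies linearly in time near each closest approach. Majorana's solution [17] gives the probability of leaving the stretched state as

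$$
P=1-\left(1-e^{-\pi\omega^2/2|\dot{\boldsymbol\omega}|}\right)^{2F}\le2F\,e^{-\pi\omega^2/2|\dot{\boldsymbol\omega}|}.
$$

Consider an atom of energy at most $0.9U_0$. Put $\zeta=z/w_0$ and $v_0=\sqrt{2U_0/m}$. Its speed obeys $v^2\le v_0^2(e^{-2\zeta^2}-0.1)$, which forces $\zeta<1.1$. Since $\kappa_y\ge1+\kappa_x$,

$$
\omega\ge\frac{mg\,(z_0-z)}{F\hbar},\qquad|\dot{\boldsymbol\omega}|\le\frac{mg\,\kappa_yv}{F\hbar}.
$$

We also have $(1.5-\zeta)^4\ge e^{-2\zeta^2}-0.1$ for $\zeta\le1.1$. This is immediate for $\zeta\le0.5$. Beyond that both sides are convex. The tangents to the left side at $0.85$ and $1$ exceed the right side at the ends of $[0.5,0.95]$ and $[0.95,1.1]$ respectively, which proves the inequality.

For $z_0\ge1.5w_0$ it follows that

$$
P\le2F\exp\left(-\frac{\pi mg\,d^2}{2F\hbar\kappa_yv_0}\right),\qquad d=\max(w_0,\;z_0-1.1w_0).\tag{16}
$$

Take $\kappa_y=8$ and the values $w_0=40\ \mu$m, $z_0=60\ \mu$m of Ref. [3]. Then $P<1.3\times10^{-5}$ per passage at the initial depth of 144 µK, and $P<10^{-26}$ at the final depth of 5.7 µK.

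For arbitrarily large $\kappa_y$, choosing $d\propto\sqrt{\kappa_y}$ keeps the bound fixed. The axial frequency then still grows as $\kappa_y^{3/4}$.

### 4.4 Parameters for rubidium and helium

For $^{87}$Rb in $F=2$, $m_F=2$, the choice $J=1/4$ means $\xi=1.955$ and $B'=61$ G/cm. This is half the gradient available in Ref. [3]. At $\Omega/2\pi=3$ MHz it requires $B_{\rm rf}=8.4$ G. Coils outside a vacuum cell have delivered 8.9 G at 13.1 MHz to an ultracold gas [18], although holding such a field for seconds would add a thermal load. Two corrections matter.

*Finite frequency.* On the beam axis $\beta=0.134$, and Eq. (C4) puts $\omega_y$ within 1.3% of Eq. (2). In the plane $y=0$, up to 130 µm from the field zero, $\beta\le0.291$. Equation (C2) bounds the potential error there by 0.8 µK. At 5 MHz and 14 G these bounds become 0.5% and 0.3 µK.

*Quadratic Zeeman effect.* The RF field adds the mean term $-QF_y^2$, where $Q/2\pi\hbar=(72\ {\rm Hz/G^2})B_{\rm rf}^2/2=2.5$ kHz at 8.4 G. To first order the shift is $-Q(1+3n_y^2)$, with $\mathbf n$ the direction of $\mathbf B_{\rm eff}$. It is constant in the plane $y=0$ and does not affect the asymptotic force. Near the center $n_y\simeq\pm\kappa_yy/z_0$, so $\omega_y^2$ is multiplied by $1-6Q/mgz_0$. This lowers $\omega_y$ by 6% at 3 MHz and by 18% at 5 MHz.

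With both corrections, the 3 MHz design has about 3.7 times the axial frequency of Ref. [3].

For metastable $^4$He the exit is wide enough that the static construction already suffices. Coils with $l_z=4l_x=4l_y$ give $\kappa_y=52.8$ at an axial gradient of 18.5 G/cm. This is 26 times the largest axial force that round coils allow. At $z_0=1.3$ mm the axial frequency is $2\pi\times730$ Hz. For $w_0=40\ \mu$m and a depth of 144 µK, the exponent in Eq. (16) exceeds 37. At 0.5 µK and equal $\eta$, Eq. (4) gives nearly the same exit rate as for rubidium in Ref. [3].

## 5 Conclusion and outlook

Static linear fields limit a levitated hybrid trap to $\kappa_y\le1+\kappa_x$, and round coils limit it to the force $2mg$ of Ref. [3]. A uniform RF field along the beam removes both limits. In the high-frequency limit it compresses the potential along the beam and changes nothing else. This gives BEC from proportionally smaller samples in the ergodic kinetic model, and runaway cooling in the loss-free quasi-equilibrium model.

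The gain is unbounded for a linear Zeeman effect. For rubidium, RF power and the quadratic Zeeman effect restrict it, and we have given parameters for a further factor of four in force. The scheme has not been tested, and we claim no record in condensate size or cycle time. A direct test would be to measure the axial frequency along the ramp $B'=B'_{\rm lev}/J_0(\xi)$.

## Appendix A: Function $W(\chi)$

On the beam axis, the region $U\le t\,k_BT$ has length $(2\ell/\kappa_y)\sqrt{t(t+2\chi)}$. The axial Boltzmann integral is therefore $2\ell/(\kappa_yW)$, with

$$
\frac1{W(\chi)}=\int_0^\infty e^{-t}\sqrt{t(t+2\chi)}\,dt=\chi e^\chi K_1(\chi).
$$

After division by $\sqrt\chi$ the integrand decreases with $\chi$, and the integral tends to $\sqrt{\pi/2}$. Thus $\nu$ increases to 1. Logarithmic differentiation shows that $\epsilon$ is a weighted mean of $\chi/(t+2\chi)$, so $0<\epsilon<\frac12$.

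## Appendix B: Static fields

By Maxwell's equations, $A=\mu G/mg$ is symmetric and traceless. Let $\mathbf n=\mathbf B_0/|\mathbf B_0|$, and let $\Pi$ project onto the plane perpendicular to $\mathbf n$. Differentiating $|\mathbf B|$ once gives the levitation condition $A\mathbf n=-\hat{\mathbf z}$. Differentiating twice gives $\kappa(\mathbf e)=|\Pi A\mathbf e|$.

An axially symmetric $A$ has singular values $s,s,2s$. Then $s\le|A\mathbf n|=1$ and $\kappa(\mathbf e)\le2s\le2$, which is Eq. (5).

In general, put $\mathbf u=\Pi A\mathbf n$, and let $M$ be the restriction of $\Pi A\Pi$ to the plane, with eigenvalues $m_1,m_2$. Tracelessness gives $m_1+m_2=-\mathbf n\cdot A\mathbf n$, so

$$
|\mathbf u|^2+(m_1+m_2)^2=|A\mathbf n|^2=1.
$$

Let $s_1\ge s_2$ be the two leading singular values of $\Pi A$. Their squares are the eigenvalues of $M^2+\mathbf u\mathbf u^T$, whose determinant is at least $\det M^2$. Therefore

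$$
(s_1-s_2)^2\le|\mathbf u|^2+m_1^2+m_2^2-2|m_1m_2|\le|\mathbf u|^2+(m_1+m_2)^2=1.
$$

Now $\kappa(\mathbf e)\le s_1$. The plane perpendicular to $\mathbf e$ meets the span of the two leading right singular vectors, so it contains a unit vector $\mathbf e'$ with $\kappa(\mathbf e')\ge s_2$. This proves Eq. (6).

For the rectangular coils, only the four wires parallel to $z$ produce $B_x$. In its midplane, each gives a field of magnitude $r\,b(r)$ at distance $r$, where

$$
b(r)=\frac{\mu_0Il_z}{2\pi r^2\sqrt{r^2+l_z^2}}.
$$

Their contributions to the gradient add at the center:

$$
|\partial_xB_x|=\frac{4l_xl_y\,|b'(r_x)|}{r_x}=\frac{2\mu_0I\,l_xl_yl_z}{\pi L^3}\,\frac{2L^2+r_x^2}{r_x^4}.
$$

Exchanging $x$ and $z$ gives $\partial_zB_z$, with the same sign. The ratio is Eq. (8), and $\nabla\cdot\mathbf B=0$ fixes $\partial_yB_y$.

## Appendix C: Quasienergy at finite frequency

The Zeeman Hamiltonian is linear in the spin, so it suffices to treat spin $\frac12$. At fixed position, with dimensionless time $t'=\Omega t$, it is

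$$
\tfrac12\left[(a+\xi\cos t')\,\sigma_3+b\,\sigma_1\right],\qquad a=\gamma B_y/\Omega,\quad b=2\beta/\pi.
$$

Let $\mathcal M$ be the one-period propagator, and write $\frac12{\rm tr}\,\mathcal M=\cos2\theta$ with $0\le\theta\le\pi/2$. Then $\mathcal M$ is a rotation through $4\theta$, and $V=2F\hbar\Omega\,\theta/\pi$. With $\alpha=\pi a/2$, the value $V_\infty$ corresponds to $\theta_0=\sqrt{\alpha^2+J^2\beta^2}$.

We show that

$$
\sin^2\theta=\sin^2\alpha+q^2+\delta,\tag{C1}
$$

where $q$ does not depend on $\alpha$ and

$$
|q-J\beta|\le\sinh\beta-\beta,\tag{C2}
$$

$$
|\delta|\le\alpha^2\left(\frac{\sinh2\beta}{2\beta}-1\right).\tag{C3}
$$

**The case $a=0$.** In the rotating frame the generator is $\frac b2(\sigma_1\cos\phi-\sigma_2\sin\phi)$, with $\phi=\xi\sin t'$. A shift by half a period conjugates it by $\sigma_1$. If $\mathcal U=u_0-i\mathbf u\cdot\boldsymbol\sigma$ is the half-period propagator, then $\mathcal M=\sigma_1\mathcal U\sigma_1\mathcal U$. Hence $\cos2\theta=1-2u_1^2$, and we set $q=u_1$.

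Only odd orders of the Dyson series contribute to $u_1$. The first equals $J\beta$, and order $k$ is at most $\beta^k/k!$ in magnitude. This gives Eq. (C2).

**Dependence on $a$.** Expanding in $b$ over a full period,

$$
\tfrac12{\rm tr}\,\mathcal M=\cos\pi a+\sum_{k\ge1}(-1)^k\left(\frac b2\right)^{2k}\int_{0<t_1<\dots<t_{2k}<2\pi}\cos\left[\pi a(1-2Y)+\psi\right]d^{2k}t.
$$

Here $\psi$ does not depend on $a$, and $Y=\sum_j(t_{2j}-t_{2j-1})/2\pi$.

The variable $Y$ is a sum of $k$ out of $2k+1$ uniform spacings. It has the beta distribution with parameters $(k,k+1)$, so $\langle(1-2Y)^2\rangle=1/(2k+1)$. The second $a$-derivative of the sum is thus at most

$$
\pi^2\sum_{k\ge1}\frac{(2\beta)^{2k}}{(2k+1)!}=\pi^2\left(\frac{\sinh2\beta}{2\beta}-1\right)
$$

in magnitude. The trace is even in $a$, because a half-period shift combined with conjugation by $\sigma_1$ reverses $a$. Taylor's theorem about $a=0$ now gives Eqs. (C1) and (C3).

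**Proof of Eq. (10).** For $\beta\le\frac12$ we have

$$
|q-J\beta|\le0.17\beta^3,\qquad|q|\le1.043\beta,\qquad|\delta|\le0.71\alpha^2\beta^2.
$$

The hypothesis on $V_\infty$ gives $\theta_0\le0.6$. Put $\theta_1^2=\alpha^2+q^2$. Then $\theta_1\le0.622$, and both $\sin^2\theta$ and $\sin^2\alpha$ are at most $1.18\,\theta_1^2<\frac12$.

The function $\arcsin^2\sqrt X$ has a power series with positive coefficients, so its derivative is convex. That derivative equals 1 at $X=0$ and $\pi/2$ at $X=\frac12$. In between it lies between 1 and $1+(\pi-2)X$. The mean value theorem applied to Eq. (C1) gives

$$
|\theta^2-\theta_1^2|\le1.18(\pi-2)\,\theta_1^2q^2+\tfrac\pi2|\delta|\le2.6\,\beta^2\theta_1^2.
$$

Hence $|\theta-\theta_1|\le2.6\beta^2\theta_1$. Also $|\theta_1-\theta_0|\le0.17\beta^3\le0.17\beta^2\theta_0/J$. Combining these, with $2.6\beta^2\le0.65$, proves Eq. (10).

**Axial frequency.** For $q>0$, expand Eq. (C1) to order $\alpha^2$ at fixed $\beta$ and compare with $\theta_0\simeq J\beta+\alpha^2/(2J\beta)$. On the beam axis this gives

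$$
\frac{\omega_y^2}{\kappa_y^2\,g/z_0}=\frac{(1+s)\,J\beta}{q\sqrt{1-q^2}},\qquad|s|\le0.71\beta^2.\tag{C4}
$$

## References

1. Y.-J. Lin, A. R. Perry, R. L. Compton, I. B. Spielman, J. V. Porto, Phys. Rev. A **79**, 063631 (2009).
2. M. Zaiser *et al.*, Phys. Rev. A **83**, 035601 (2011).
3. H. P. Mishra, A. S. Flores, W. Vassen, S. Knoop, Eur. Phys. J. D **69**, 52 (2015).
4. A. S. Flores, H. P. Mishra, W. Vassen, S. Knoop, arXiv:1508.04019.
5. J.-K. Liao *et al.*, arXiv:2604.18072.
6. C.-L. Hung, X. Zhang, N. Gemelke, C. Chin, Phys. Rev. A **78**, 011604 (2008).
7. J.-F. Clément *et al.*, Phys. Rev. A **79**, 061406 (2009).
8. R. Roy, A. Green, R. Bowler, S. Gupta, Phys. Rev. A **93**, 043403 (2016).
9. Y. Guo *et al.*, arXiv:2105.12981; M. Cassus *et al.*, arXiv:2609.24738.
10. S. Haroche, C. Cohen-Tannoudji, C. Audoin, J. P. Schermann, Phys. Rev. Lett. **24**, 861 (1970).
11. Q. Beaufils *et al.*, Phys. Rev. A **78**, 051603 (2008).
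12. X.-F. Zhou *et al.*, Phys. Rev. Lett. **120**, 130402 (2018); P. Račkauskas, V. Novičenko, H. Pu, G. Juzeliūnas, arXiv:1908.11275.
13. O. J. Luiten, M. W. Reynolds, J. T. M. Walraven, Phys. Rev. A **53**, 381 (1996).
14. C. A. Sackett, Phys. Rev. A **73**, 013626 (2006).
15. K. Berg-Sørensen, Phys. Rev. A **55**, 1281 (1997); M. Holland, J. Williams, J. Cooper, Phys. Rev. A **55**, 3670 (1997).
16. K. M. O'Hara, M. E. Gehm, S. R. Granade, J. E. Thomas, Phys. Rev. A **64**, 051403 (2001).
17. E. Majorana, Nuovo Cimento **9**, 43 (1932).
18. A. Guthmann, F. Lang, L. M. Kienesberger, S. Barbosa, A. Widera, arXiv:2503.05454.
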